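# Singular power LCM matrices from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattila, Haukkanen and Mäntysalo proved that a finite meet semilattice forces all its power LCM matrices to be nonsingular exactly when it is a tree. They also proved that an eight-element gcd-closed set with a singular LCM matrix is a cube. We derive both theorems from one inequality, which is inclusion–exclusion for two sets. The same argument proves Hong's theorem that the Bourque–Ligh conjecture holds for at most seven elements. The proofs are self-contained.

## 1. The theorems and their previous proofs

A finite nonempty set $S$ of positive integers is *gcd-closed* if $\gcd(x,y)\in S$ for all $x,y\in S$. Ordered by divisibility, it is then a meet semilattice. Its *power LCM matrix* with real exponent $\alpha$ is
$$M_\alpha(S)=\big(\operatorname{lcm}(x,y)^\alpha\big)_{x,y\in S}.$$

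In a finite poset, a *lower cover* of $x$ is a maximal element of $\{y: y\prec x\}$. Distinct lower covers of $x$ are incomparable, and each $y\prec x$ satisfies $y\preceq a$ for some lower cover $a$ of $x$. Call $x$ *reducible* if it has at least two lower covers. A finite meet semilattice is a *tree* (a "$\wedge$-tree set" in [7]) if it has no reducible element.

The main theorem of Mattila, Haukkanen and Mäntysalo is the following classification [7, Theorem 5.2]. It contains their existence theorem [7, Theorem 5.1].

**Theorem A.** *For a finite meet semilattice $L$ with Möbius function $\mu$, the following are equivalent.*

1. *$M_\alpha(S)$ is nonsingular for every $\alpha>0$ and every gcd-closed set $S$ with $(S,\mid)\cong L$.*
2. *$L$ is a tree.*
3. *$\mu(u,v)>0$ only if $u=v$.*

Gcd-closedness is a standing assumption in [7], and it cannot be dropped from condition 1. The set $\{1,4,6,9\}$ is a tree under divisibility, but its LCM matrix annihilates $(-5,2,-2,1)^T$.

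The second theorem concerns the conjecture of Bourque and Ligh [1] that $M_1(S)$ is nonsingular for every gcd-closed $S$. The conjecture was disproved in [3].

**Theorem B.** *Let $S$ be gcd-closed with $|S|\le 8$, and let $\alpha\ge1$. If $M_\alpha(S)$ is singular, then $|S|=8$ and $(S,\mid)$ is a cube, that is, isomorphic to the lattice of subsets of a three-element set.*

For $\alpha=1$, the bound $|S|\ge8$ is due to Hong [4], who also showed that it is attained. Another proof of the bound is in [5]. The cube conclusion is [7, Theorem 4.1]. For integers $\alpha\ge2$, Cao [2] excluded eight elements as well.

**Previous proofs.** The only proof of Theorem A known to me is that of [7]. Its hard implication, $1\Rightarrow2$, has three stages:

- a vanishing lemma for the Möbius function, proved there by double induction;
- an analysis of a Möbius sum through its derivative at $\alpha=0$ and its limit as $\alpha\to\infty$;
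- a further Möbius argument to find an interval to which that analysis applies.

The proof of the cube theorem in [7] assumes Hong's theorem. It reduces the 1078 eight-element semilattices to ten by computer and eliminates nine of them individually. The same authors later developed an approach designed to avoid the computer search [8]. It uses a structure theory of "double-chain sets" and a case-by-case formula for their Möbius functions. They remark that their nonsingularity result for these sets extends to $\alpha\ge1$.

**What is new.** The contribution is the Lemma in Section 2 and the proofs it yields.

- The equivalence $1\Leftrightarrow2$ needs no Möbius function, derivative or limit at infinity. The Möbius function appears only in the treatment of condition 3.
- Theorem B, including Hong's bound, reduces to the count $1+3+3+1=8$.
- The same proof gives Theorem B on the optimal half-line $\alpha\ge\theta\approx0.788$. The Lemma also yields the double-chain nonsingularity theorem of [8]. Both points are proved in Section 5.

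From [7] I retain the labelling of a semilattice by primes, and the idea of enlarging one element and applying the intermediate value theorem. The determinant factorization below is classical and goes back to Smith [9], Wilf [10] and Lindström [6].

## 2. The inequality

Let $S$ be gcd-closed. All sums run over elements of $S$, and $y\prec x$ means that $y$ is a proper divisor of $x$. Define *weights* $\psi_\alpha(x)$ recursively by
$$\sum_{y\mid x}\psi_\alpha(y)=x^{-\alpha}\qquad(x\in S).\tag{1}$$
Thus
$$\psi_\alpha(x)=x^{-\alpha}-\sigma_\alpha(x),\qquad\text{where}\quad \sigma_\alpha(x)=\sum_{y\prec x}\psi_\alpha(y).$$
Both quantities are continuous in $\alpha$, and $\sigma_\alpha(x)$ depends only on $\alpha$ and the elements $y\prec x$.

Applying (1) to $\gcd(x,y)$ gives
$$\operatorname{lcm}(x,y)^\alpha=x^\alpha y^\alpha\sum_{z\mid x,\ z\mid y}\psi_\alpha(z).$$
This says that $M_\alpha(S)=E\operatorname{diag}(\psi_\alpha)E^T$, where $E_{xz}=x^\alpha$ if $z\mid x$ and $E_{xz}=0$ otherwise. With $S$ listed in increasing order, $E$ is triangular with nonzero diagonal. Hence
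$$M_\alpha(S)\text{ is singular}\iff \psi_\alpha(x)=0\text{ for some }x\in S.\tag{2}$$

The least element of $S$ has positive weight. If $y$ has exactly one lower cover $y'$, then (1) gives
$$\psi_\alpha(y)=y^{-\alpha}-(y')^{-\alpha}<0\qquad(\alpha>0).\tag{3}$$
So, for $\alpha>0$, only a reducible element can have weight zero.

**Lemma.** *Let $x\in S$ be reducible, and suppose there are no three pairwise incomparable reducible elements strictly below $x$. Then $\psi_\alpha(x)>0$ for all $\alpha\ge1$.*

*Proof.* The set of reducible elements $y\prec x$ has at most two maximal members. We can therefore choose distinct lower covers $a,b$ of $x$ such that every reducible $y\prec x$ divides $a$ or $b$. Put $d=\gcd(a,b)$. Since $a$ and $b$ are incomparable, $a,b\ge2d$.

An element $y\prec x$ that divides neither $a$ nor $b$ is neither reducible nor the least element. Its weight is negative by (3). Discard these terms from $\sigma_\alpha(x)$ and apply (1) to $a$, $b$ and $d$:
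$$\sigma_\alpha(x)\ \le\sum_{y\mid a\ \text{or}\ y\mid b}\psi_\alpha(y)\ =\ a^{-\alpha}+b^{-\alpha}-d^{-\alpha}\ \le\ 0.\tag{4}$$
Hence $\psi_\alpha(x)\ge x^{-\alpha}>0$. ∎

## 3. Proof of Theorem A

We show that a tree satisfies conditions 1 and 3, and that any other $L$ violates both.

Recall that $\mu(u,u)=1$, that $\mu(u,v)=0$ unless $u\preceq v$, and that
$$\mu(u,v)=-\sum_{u\preceq z\prec v}\mu(u,z)\qquad(u\prec v).$$
In particular, if $u\prec v$ and the interval $[u,v]$ is a chain, then $\mu(u,v)$ is $-1$ when $v$ covers $u$ and $0$ otherwise.

**Trees satisfy 1 and 3.** There is no reducible element, so no weight vanishes, and (2) gives condition 1. Every interval is a chain, which gives condition 3.

Now suppose that $L$ is not a tree, and let $c$ be a minimal reducible element.

**Condition 1 fails.** Given distinct primes $p_w$ for $w\in L$, put
$$s(z)=\prod_{w\preceq z}p_w .$$
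The map $s$ is injective and $\gcd(s(z),s(z'))=s(z\wedge z')$. So $S=s(L)$ is gcd-closed and isomorphic to $L$. Let $x=s(c)$.

Fix all the primes except $p_c$. This fixes the elements strictly below $x$, and hence the function $\alpha\mapsto\sigma_\alpha(x)$. At $\alpha=0$, the solution of (1) is weight $1$ on the least element and weight $0$ elsewhere, so $\sigma_0(x)=1$. By continuity, $\sigma_\beta(x)>0$ for some $\beta\in(0,1)$.

Now choose $p_c$ so large that $x^{-\beta}<\sigma_\beta(x)$. Then $\psi_\beta(x)<0$. No element strictly below $x$ is reducible, so the Lemma gives $\psi_1(x)>0$. Therefore $\psi_\alpha(x)=0$ for some $\alpha\in(\beta,1)$, and $M_\alpha(S)$ is singular by (2).

**Condition 3 fails.** Let $a,b$ be distinct lower covers of $c$, and put $d=a\wedge b$. By minimality of $c$, every interval $[d,z]$ with $d\preceq z\prec c$ is a chain. Hence
$$\mu(d,c)=-\sum_{d\preceq z\prec c}\mu(d,z)=k-1,$$
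where $k$ is the number of elements $z\prec c$ that cover $d$. One such element lies in $[d,a]$ and one lies in $[d,b]$. They are different because $a\wedge b=d$. Thus $k\ge2$ and $\mu(d,c)>0$. ∎

The proof produces an exponent in $(0,1)$. Using odd primes makes every element of $S$ odd and squarefree.

## 4. Proof of Theorem B

By (2), some $x\in S$ has weight zero, and this $x$ is reducible. By the Lemma, there are pairwise incomparable reducible elements $u_1,u_2,u_3\prec x$. Let $C_i$ be the set of lower covers of $u_i$, let $C=C_1\cup C_2\cup C_3$, and let $m$ be the least element of $S$.

Each $C_i$ is an antichain with at least two elements, so $m\notin C$. Since the $u_i$ are incomparable, no element of $C$ is a multiple of any $u_i$. In particular, $C$ contains none of $u_1,u_2,u_3,x$.

If $t\in C_i\cap C_j$ with $i\ne j$, then $t\mid\gcd(u_i,u_j)\prec u_i$, which forces $t=\gcd(u_i,u_j)$. So $|C_i\cap C_j|\le1$, and $|C|\ge2+2+2-3=3$. The disjoint sets
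$$\{m\},\qquad C,\qquad\{u_1,u_2,u_3\},\qquad\{x\}$$
therefore contain at least $1+3+3+1=8$ elements. Since $|S|\le8$, they exhaust $S$, and $|C|=3$.

The bounds $|C_i|\ge2$ and $|C_i\cap C_j|\le 1$ now force $C_1,C_2,C_3$ to be the three two-element subsets of $C$. Consequently $C$ is an antichain. An element of $C$ that divides $u_i$ divides a member of $C_i$, and so belongs to $C_i$. This determines all the order relations, and they are those of the cube. ∎

## 5. Complements

Nothing in this section is needed for the proofs above.

### The optimal range of exponents

Let $\theta\approx0.788$ be the solution of $2^{-\theta}+3^{-\theta}=1$.

**Proposition.** *The Lemma and Theorem B hold for all $\alpha\ge\theta$. In neither statement can $\theta$ be replaced by a smaller number.*

*Proof.* Beyond positivity of $\alpha$, the hypothesis $\alpha\ge1$ was used only in the last step of (4). There $a/d$ and $b/d$ are distinct integers greater than $1$. So for $\alpha\ge\theta$,
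$$a^{-\alpha}+b^{-\alpha}\le(2^{-\alpha}+3^{-\alpha})\,d^{-\alpha}\le d^{-\alpha}.$$

For sharpness, let $0<\beta<\theta$ and $S=\{1,2,3,6n\}$. Then
$$\psi_\alpha(6n)=(6n)^{-\alpha}-(2^{-\alpha}+3^{-\alpha}-1).$$
This is positive at $\alpha=\theta$, and it is negative at $\alpha=\beta$ when $n$ is large. It therefore vanishes at some $\alpha\in(\beta,\theta)$. ∎

### The double-chain theorem

The following is [8, Theorem 4.1], with the range of exponents extended.

**Corollary.** *Let $S$ be gcd-closed, let $C$ be the set of lower covers of $x\in S$, and let $\overline C$ be the set of gcds of nonempty subsets of $C$. If $\overline C\setminus C$ is the union of two disjoint chains $A$ and $B$, then $\psi_\alpha(x)\neq0$ for all $\alpha\ge\theta$.*

*Proof.* We may assume that $x$ is reducible. By (1) and inclusion–exclusion,
$$\sigma_\alpha(x)=\sum_{\emptyset\ne I\subseteq C}(-1)^{|I|+1}\gcd(I)^{-\alpha}.$$
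This depends only on $C$ and $\alpha$, so we may replace $S$ by $\overline C\cup\{x\}$. Each reducible $u\prec x$ then has one lower cover $a_u\in A$ and another in $B$.

Suppose that $u,v\prec x$ are reducible and incomparable. By symmetry, assume $a_u\mid a_v$. Then $a_u\mid\gcd(u,v)\prec u$, so $\gcd(u,v)=a_u\in A$. The same argument gives $\gcd(u,v)\in B$, a contradiction. Thus the reducible elements strictly below $x$ form a chain, and the Lemma applies. ∎

### The odd counterexample

The paper [7] also disproves a conjecture of Hong by exhibiting a gcd-closed set of odd integers with $M_1(S)$ singular. That proof is already a direct computation, and I claim no simplification of it. For completeness, the set is
$$S=\{1,3,5,7,195,291,1407,4025,N\},\qquad N=3\cdot5^2\cdot7\cdot13\cdot23\cdot67\cdot97.$$
Equation (1) gives
$$105\,\sigma_1(N)=\frac7{13}+\frac{35}{97}+\frac5{67}+\frac3{115}-1=\frac1{9716005}=\frac{105}{N},$$
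so $\psi_1(N)=0$.
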